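# A Robin–Schwarz method with cross points and pairwise exchange that converges uniformly in the wavenumber and the mesh size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a non-overlapping Robin–Schwarz method for the Helmholtz and Maxwell equations on arbitrary partitions. As in Després' algorithm, each step consists of independent subdomain solves and a swap of Robin data between neighbours. There is no global solve. The method converges geometrically in the presence of cross points, for the PDE and for its finite element discretizations, with bounded measurable coefficients. Under the nontrapping stability bound, the rate is independent of both the mesh size and the wavenumber. For subdomains of size $H$ in a domain of size $L$, the accelerated iteration needs $O((L/H)\log(L/H))$ steps, which is optimal up to the logarithm.

## 1. Introduction

### 1.1 Previous results

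A non-overlapping Robin–Schwarz method is a fixed-point iteration for Robin data $\xi$ on the interfaces. Its linear part $\mathcal T$ is nonexpansive, and its speed is governed by the constant $\gamma$ in
$$\|(I-\mathcal T)\xi\|\ge\gamma\|\xi\|.$$
One would like three properties:

1. geometric convergence with cross points, uniformly in the mesh size $h$;
2. exchange of data between neighbours only;
3. a rate independent of the wavenumber $k$.

The methods of Lions [18] and Després [12] have local exchange but no uniform geometric rate. Collino, Ghanemi and Joly [10] and Collino, Joly and Lecouvez [11] obtained geometric convergence for partitions without junctions. Després, Nicolopoulos and Thierry [13] proved convergence for a local treatment of cross points.

Claeys [5] and Claeys and Parolin [9] obtained property 1 by replacing the swap with a **global solve in every step**. See [6, 7, 8] for extensions and [1, 2] for work on this global operator. Pechstein [22] gave the general theory. His bound [22, §6.4] makes $\gamma$ at least proportional to the inf-sup constant of the problem; see also [7]. For nontrapping problems this gives $\gamma\gtrsim 1/(kL)$. In [22, §7.1] he poses the goal of a local exchange whose rate depends only mildly on $h$.

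To my knowledge, no method was known to have both properties 1 and 2. Property 3 was not known for general partitions even with global exchange. I exclude here "optimal" methods such as [21], whose transmission operators require solving the wave problem globally.

For one-level *overlapping* methods, $k$-explicit results exist in the following settings:

- problems with absorption [16];
- strip decompositions, under conditions on impedance maps [15] (see [4] for Maxwell);
- fixed Cartesian decompositions with perfectly matched layers (PML), for smooth nontrapping coefficients at the continuous level [14]. There the error is $O(k^{-\infty})$ after finitely many steps.

For a recent account, see [24].

### 1.2 The problem

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain of diameter $L$, and let $\Gamma_R\subset\partial\Omega$. Let $D$ be grad, curl or div. Write $v_R$ for the corresponding trace on $\Gamma_R$: the value, the tangential part or the normal part. Put
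$$a(u,v)=\int_\Omega \big(\alpha Du\cdot\overline{Dv}-k^2\beta u\cdot\bar v\big)+\mathrm ik\int_{\Gamma_R}\eta\, u_R\cdot\overline{v_R},$$
$$\|v\|^2=\|Dv\|_{L^2(\Omega)}^2+k^2\|v\|_{L^2(\Omega)}^2+k\|v_R\|_{L^2(\Gamma_R)}^2 .$$
The coefficients are bounded, measurable and possibly matrix-valued. They satisfy
$$\operatorname{Im}\alpha\ge0,\qquad \operatorname{Im}\beta\le0,\qquad \operatorname{Re}\eta\ge0.$$
In particular, lossless media are allowed.

The space $V$ is one of the following, possibly with homogeneous essential boundary conditions:

- the energy space, in which case we set $h=0$;
- a Lagrange, Nédélec or Raviart–Thomas space of fixed degree on a shape-regular simplicial mesh of maximal size $h$ that resolves $\Gamma_R$.

We seek $u^*\in V$ with
$$a(u^*,v)=f(v)\qquad\text{for all }v\in V. \tag{1}$$
We assume that (1) is well posed, and write $K$ for the norm of its solution operator $V^*\to V$.

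Partition $\Omega$ into subdomains $\Omega_j$. They are Lipschitz in the continuous case and arbitrary unions of elements in the discrete case. The source $f$ is a sum of subdomain functionals, and $\|f\|$ is its norm on the broken space $U$ of Section 2.

Throughout, $c,C>0$ depend only on $d$, the $L^\infty$ norms of the coefficients, the polynomial degree and the shape regularity. **They do not depend on the number or the shapes of the subdomains.**

### 1.3 New results

The method has one parameter, a length $\delta\ge\max(h,1/k)$. Set
$$\varepsilon=\max(h,1/k)/\delta\in(0,1].$$
The transmission operators are computed in a layer $\omega$ of width $O(\delta)$ around the interfaces. Let $\|\cdot\|_\omega$ be the norm restricted to this layer. Let $K_\omega\le K$ be the smallest constant such that, for $w\in V$,
$$|a(w,v)|\le\|v\|_\omega\ \text{ for all }v\in V\quad\Longrightarrow\quad\|w\|_\omega\le K_\omega .$$

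**Theorem 1.** *The method of Section 3 has the following properties.*

*(a) Each step consists of one uniquely solvable problem per subdomain, followed by swaps between subdomains at distance less than $4\sqrt d\,\delta$. Each local problem uses only the coefficients within that distance of its subdomain.*

*(b) In the impedance norm $\|\cdot\|_m$, the operator $\mathcal T$ is nonexpansive and*
$$\|(I-\mathcal T)\xi\|_m\ge\gamma\|\xi\|_m,\qquad \gamma=\frac{c}{1+\varepsilon K_\omega}.$$

*(c) Starting from zero Robin data, the computed fields satisfy*
$$\|u^n-u^*\|\le C\varepsilon^{-1}(1+\varepsilon K)^2\,\mu^n\,\|f\|.$$
*Here $\mu=(1-\gamma^2/4)^{1/2}$ for the relaxed Schwarz iteration. With Chebyshev acceleration of the normal equations, $\mu=e^{-\gamma}$; one such step costs two rounds of local solves and swaps.*

**Corollary 2.** *Suppose that $K\le C_0kL$, $kh\le C_0$ and $\delta\le L$. Then, for sources $f\in L^2(\Omega)$ and with constants that also depend on $C_0$,*
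$$\gamma\ge c\,\frac\delta L,\qquad \|u^n-u^*\|\le C\,\frac{L^2}{\delta}\,\mu^n\,\|f\|_{L^2}.$$
*For fixed $\delta$, both the rate and the prefactor are independent of $k$ and $h$.*

*Proof.* Use $\varepsilon K\le CL/\delta$, $\varepsilon^{-1}\le k\delta$ and $\|f\|\le k^{-1}\|f\|_{L^2}$. ∎

The hypothesis $K\le C_0kL$ is the usual nontrapping bound. It holds, for example, for constant-coefficient impedance problems on suitable star-shaped domains [17, 19]. In the discrete case it is a hypothesis on the Galerkin problem. For the Helmholtz equation, sufficiently fine meshes inherit it from the PDE [20].

For a partition into cubes of side $H\ge4\max(h,1/k)$, take $\delta=H/4$. Then only touching subdomains communicate. The accelerated method reaches the error $\mathrm{tol}\cdot L\|f\|_{L^2}$ in
$$O\Big(\frac LH\log\frac{L}{H\,\mathrm{tol}}\Big)\ \text{ steps.}\tag{2}$$

Section 6 gives a simpler variant with real impedances. It has properties 1 and 2 and lies inside the framework of [22]. Section 7 shows that (2) is optimal up to the logarithm, and that the standard real impedances cannot give a $k$-independent $\gamma$.

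**Cost and scope.** The impedances are nonlocal within patches of size $\delta$, and the local problems carry auxiliary interface unknowns. The setup cost is therefore comparable to that of an overlapping method with overlap $\delta$. The sign conditions exclude PML. The results are theoretical, and no numerical experiments are reported.

**Ideas used.** The energy identity is due to Després [12], and the passage from $\gamma$ to a rate is from [10]. Non-self-adjoint impedances appear in [6, 11], and impedances with a complexified wavenumber in [3]. Overlapping interface patches go back to Smith [23]. Quadratic partitions of unity are familiar from IMS localization for Schrödinger operators. The use of absorption to dominate cut-off commutators is from [16]. Here absorption enters only the transmission conditions, and the subdomain equations are the original ones.

## 2. Spaces and cut-offs

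Identify $v$ with the triple $(Dv,\,kv,\,k^{1/2}v_R)$ in a product $\mathcal Y$ of $L^2$ spaces. Then $V$ is a closed subspace of $\mathcal Y$, and
$$a(x,x')=(\mathsf Ax,x'),\qquad \mathsf A=\operatorname{diag}(\alpha,-\beta,\mathrm i\eta),\qquad\operatorname{Im}\mathsf A\ge0.$$
This defines $a$ on all of $\mathcal Y$. For any sesquilinear form $s$, write $s^*(x,x')=\overline{s(x',x)}$.

Let $U_j\subset\mathcal Y$ be the closure of the restrictions of $V$ to $\Omega_j$. Put
$$U=\bigoplus_jU_j,\qquad U^0=\bigoplus_j\,(U_j\cap V),\qquad\text{so that}\quad U^0\subset V\subset U.$$
The space $U^0$ consists of the bubble functions. The interface trace is the quotient map $T:U\to U/U^0$. For finite elements it selects the interface degrees of freedom of each subdomain.

Fix a real $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{p\in\mathbb Z^d}\chi(x-p)^2=1$. Put
$$\chi_p(x)=\chi(x/\delta-p),\qquad \square_p=\delta p+(-\delta,\delta)^d.$$
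Keep only those $p$ for which $\square_p$ meets the interface $\Gamma=\bigcup_{i\ne j}\overline{\Omega_i}\cap\overline{\Omega_j}$. Then $\sum_p\chi_p^2=1$ near $\Gamma$.

We define patches $\omega_p$ and cut-off operators $\theta_p:U\to U$.

- In the continuous case, $\omega_p=\square_p\cap\overline\Omega$, and $\theta_p$ multiplies the field by $\chi_p$.
- In the discrete case, $\omega_p$ is the union of the closed elements that meet $\square_p$. The operator $\theta_p$ multiplies each degree of freedom by the value of $\chi_p$ at the barycentre of the subsimplex to which it is attached.

Each patch lies in an open cube of side $4\delta$, and each point lies in at most $4^d$ patches. The layer is $\omega=\bigcup_p\omega_p$.

We write $\chi_p\cdot x$ for the pointwise product of $\chi_p$ with a triple $x\in\mathcal Y$.

**Lemma 3.** *The operator $\theta_p$ preserves $V$ and each $U_j$. For $u\in U$, the function $\theta_pu$ vanishes outside $\omega_p$, and*
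$$u-\sum_p\theta_p^2u\in U^0,\qquad\|\theta_pu-\chi_p\cdot u\|\le C\varepsilon\|u\|_{\omega_p}. \tag{3}$$

*Proof.* The invariance and support statements are immediate.

Consider the continuous case. The function $1-\sum\chi_p^2$ vanishes near $\Gamma$. Its restriction to one subdomain, extended by zero, is therefore smooth on $\overline\Omega$. This gives the first part of (3). By the product rule,
$$|D(\chi_pu)-\chi_pDu|\le C\delta^{-1}|u|\le C\varepsilon k|u|,$$
which gives the second.

In the discrete case, $u-\sum\theta_p^2u$ has vanishing interface degrees of freedom, so it lies in $U^0$. Let $\tau$ be an element of diameter $h_\tau$, and fix $x_\tau\in\tau$. On $\tau$, the function $w=\theta_pu-\chi_p(x_\tau)u$ is obtained by multiplying the degrees of freedom of $u$ by numbers of size at most $Ch_\tau/\delta$. The trace on a face $F$ determines, and is determined by, the degrees of freedom on $\overline F$. Scaling and the inverse inequality therefore give
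$$\|w\|_{L^2(\tau)}\le C\frac{h_\tau}\delta\|u\|_{L^2(\tau)},\quad \|Dw\|_{L^2(\tau)}\le \frac C\delta\|u\|_{L^2(\tau)},\quad\|w_R\|_{L^2(F)}\le C\frac{h_\tau}\delta\|u_R\|_{L^2(F)}.$$
Also $|\chi_p-\chi_p(x_\tau)|\le Ch/\delta$ on $\tau$. Summing over the elements of $\omega_p$ proves (3). ∎

Let $U_{jp}$ consist of the elements of $U_j$ that vanish outside $\omega_p$. Put
$$\mathbf U=\prod_p\bigoplus_jU_{jp},\qquad \mathbf U^0=\prod_p\bigoplus_j\,(U_{jp}\cap V).$$
An element $X=(X_p)\in\mathbf U$ has one broken field per patch. Forms and squared norms on $\mathbf U$ are summed over $p$. Define
$$J:U\to\mathbf U,\quad Ju=(\theta_pu)_p,\qquad\qquad E:\mathbf U\to U,\quad EX=\sum_p\theta_pX_p .$$

The damped form and its dissipation seminorm are
$$b(x,x')=a(x,x')+\mathrm i\varepsilon(x,x'),\qquad\|x\|_e^2=\big((\operatorname{Im}\mathsf A+\varepsilon)x,x\big)_\omega .$$
They satisfy
$$\varepsilon^{1/2}\|x\|_\omega\le\|x\|_e\le C\|x\|_\omega. \tag{4}$$
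On $\mathbf U$ we have $\|X\|_e^2=\operatorname{Im}b(X,X)$, so by Cauchy–Schwarz
$$|b(X,Y)-b^*(X,Y)|\le2\|X\|_e\|Y\|_e . \tag{5}$$

**Lemma 4.** *For $u\in U$ and $X\in\mathbf U$,*
$$\|Ju\|\le C\|u\|_\omega,\quad\|EX\|\le C\|X\|,\quad\|Ju\|_e\le C\|u\|_e,\quad\|EX\|_e\le C\|X\|_e, \tag{6}$$
$$|b(Ju,X)-a(u,EX)|+|b(X,Ju)-a(EX,u)|\le C\varepsilon\|u\|_\omega\|X\|. \tag{7}$$

*Proof.* Define $\tilde J,\tilde E$ like $J,E$, with $\chi_p\cdot{}$ in place of $\theta_p$. They satisfy (6), because $|\chi_p|\le1$ and the overlap is bounded. Since $\mathsf A$ acts pointwise,
$$a(\tilde Ju,X)=a(u,\tilde EX),\qquad a(X,\tilde Ju)=a(\tilde EX,u).$$
By (3) and bounded overlap,
$$\|(J-\tilde J)u\|\le C\varepsilon\|u\|_\omega,\qquad\|(E-\tilde E)X\|\le C\varepsilon\|X\|.$$
Moreover, $(E-\tilde E)X$ vanishes outside $\omega$. Now (6) follows from (4) and $\varepsilon\le\varepsilon^{1/2}$. Estimate (7) follows because $b-a=\mathrm i\varepsilon(\cdot,\cdot)$. ∎

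## 3. The method

### 3.1 Patch traces and impedances

The space of patch traces is
$$\Lambda=\mathbf U/\mathbf U^0=\prod_{j,p}\Lambda_{jp},\qquad \Lambda_{jp}=U_{jp}/(U_{jp}\cap V).$$
Let $\mathbb X=\prod_p\mathbb X_p\subset\Lambda$ be the closed subspace of traces of those $X$ with $X_p\in V$ for all $p$. These are the traces that are single-valued on every patch.

We have $\operatorname{Im}b(X,X)\ge\varepsilon\|X\|^2$. By Lax–Milgram, every $g\in\Lambda$ therefore has a unique extension $\mathcal Hg\in\mathbf U$ with $b(\mathcal Hg,\cdot)=0$ on $\mathbf U^0$. Define
$$z(g,\varphi)=b(\mathcal Hg,Y)\qquad\text{for any }Y\in\mathbf U\text{ with trace }\varphi. \tag{8}$$
This form is block diagonal in $(j,p)$. Its blocks are the Dirichlet-to-Neumann maps of the damped equation on the pieces $\Omega_j\cap\omega_p$. Put
$$m=\frac{z-z^*}{2\mathrm i},\qquad\|g\|_m^2=m(g,g)=\|\mathcal Hg\|_e^2\ge\varepsilon\|\mathcal Hg\|^2 . \tag{9}$$
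With the inner product $m$, the space $\Lambda$ is a Hilbert space.

The operators $J$ and $E$ map bubbles to bubbles. They therefore induce maps $J:U/U^0\to\Lambda$ and $E:\Lambda\to U/U^0$ on traces. By (3), $EJ=I$ on traces. The operator
$$Q=I-JE:\Lambda\to\Lambda$$
measures the disagreement between the patch traces of one subdomain. Lemma 3 gives
$$Q^2=Q,\qquad EQ=0,\qquad QJ=0,\qquad JTV\subset\mathbb X,\qquad Q\mathbb X\subset\mathbb X. \tag{10}$$
The field $E\mathcal Hg$ has trace $Eg$, and it lies in $V$ when $g\in\mathbb X$. Since $U^0\subset V$,
$$Tu=Eg\ \text{ and }\ g\in\mathbb X\quad\Longrightarrow\quad u\in V. \tag{11}$$

### 3.2 Local problems and exchange

Give each patch $p$ an *owner* $o(p)$, which may be any subdomain that meets it. Each pair $(j,p)$ with $j\ne o(p)$ and $\Lambda_{jp}\neq0$ is a *link* between subdomains $j$ and $o(p)$. Let $\Pi:\Lambda\to\Lambda$ set the owner components $(o(p),p)$ to zero. Define
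$$\mathcal W=\{(u,g,y)\in U\times\Lambda\times\mathbb X:\ Tu=Eg,\ \ g-y\in\Pi\Lambda\}.$$

The Robin data $\xi=(\xi_1,\xi_2)\in(\Pi\Lambda)^2$ have one component for each end of each link. Given $\xi$, find $(u,g,y)\in\mathcal W$ such that, for all $(v,\varphi,\psi)\in\mathcal W$,
$$\boxed{a(u,v)+z(Qg,Q\varphi)-z^*(\Pi g,\varphi)+z(\Pi y,\psi)=f(v)+\mathrm i\,m(\xi_1,\varphi)+\mathrm i\,m(\xi_2,\psi).}\tag{12}$$
Then swap the outgoing data and relax:
$$\boxed{\Phi(\xi)=(2\Pi y-\xi_2,\ 2\Pi g-\xi_1),\qquad\xi^{n+1}=\tfrac12\big(\xi^n+\Phi(\xi^n)\big).}\tag{13}$$
The map $\Phi$ is affine. Its linear part $\mathcal T$ is obtained by setting $f=0$. The field computed from $\xi^n$ is $u^n$.

**Problem (12) splits into one independent problem per subdomain.** Subdomain $j$ holds:

- its field $u_j$;
- its patch traces $g_{jp}$;
- the single-valued traces $y_p$ of the patches it owns.

The operators $T,J,E,Q$ act subdomain by subdomain, and $z,m$ are block diagonal. Hence no term of (12) and no constraint in $\mathcal W$ couples unknowns of different subdomains. Step (13) swaps two vectors along each link. Both ends of a link meet the same patch, which proves the locality statements of Theorem 1(a).

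To see the meaning of (12), consider two subdomains and a single patch with cut-off $1$, owned by $\Omega_1$. Then $Q=0$. Let $Z$ be the damped Dirichlet-to-Neumann map of $\Omega_2$. The unrelaxed iteration reads
$$\partial_{n_1}u_1^{n+1}+Zu_1^{n+1}=-\partial_{n_2}u_2^n+Zu_2^n,\qquad \partial_{n_2}u_2^{n+1}-Z^*u_2^{n+1}=-\partial_{n_1}u_1^n-Z^*u_1^n .$$
Replacing $Z$ by $\mathrm ik$ gives Després' method. With several patches, the additional term $z(Qg,Q\varphi)$ absorbs the redundant components of the traces.

## 4. Cancellation and solvability

The norm of $z$ with respect to $\|\cdot\|_m$ can be of order $1/\varepsilon$. Estimating $z$ directly would therefore lose a factor of $k$. We use only the following differences, in which the large parts cancel.

**Lemma 5.** *Put $B(g,\varphi)=z(g,Q\varphi)-z^*(Qg,\varphi)$. For $u\in U$ and $g,\varphi\in\Lambda$,*
$$|z(g,JTu)-a(E\mathcal Hg,u)|\le C\varepsilon^{1/2}\|g\|_m\|u\|_\omega, \tag{14}$$
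$$|a(u,E\mathcal H\varphi)-z^*(JTu,\varphi)|\le C\|u\|_e\|\varphi\|_m, \tag{15}$$
$$|B(g,\varphi)|\le C\|g\|_m\|\varphi\|_m. \tag{16}$$

*Proof.* Let $X=\mathcal Hg$ and $Y=\mathcal H\varphi$. We use the freedom to choose the extension in (8).

First, $z(g,JTu)=b(X,Ju)$. So (14) follows from (7) and (9).

Next, $z^*(JTu,\varphi)=b^*(Ju,Y)$. By (5) and (6), this differs from $b(Ju,Y)$ by at most $C\|u\|_e\|\varphi\|_m$. By (7), $b(Ju,Y)$ differs from $a(u,EY)$ by at most
$$C\varepsilon\|u\|_\omega\|Y\|\le C\|u\|_e\|\varphi\|_m.$$
This proves (15).

Finally,
$$\begin{aligned}B(g,\varphi)&=b(X,Y-JEY)-b^*(X-JEX,Y)\\&=\big[b(JEX,Y)-b(X,JEY)\big]+(b-b^*)(X-JEX,Y).\end{aligned}$$
By (6) and (7), both terms in the bracket differ from $a(EX,EY)$ by at most $C\varepsilon\|X\|\|Y\|\le C\|g\|_m\|\varphi\|_m$. The last term is bounded by (5) and (6). ∎

**Lemma 6.** *Problem (12) is uniquely solvable. For $f=0$,*
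$$\|\mathcal T\xi\|_m^2=\|\xi\|_m^2-4\operatorname{Im}a(u,u)-4\|Qg\|_m^2. \tag{17}$$

*Proof.* Let $\ell$ be the form on the left of (12). It is bounded on the Hilbert space $\mathcal W$. For $x=(u,g,y)$,
$$\operatorname{Im}\ell(x,x)=\operatorname{Im}a(u,u)+\|Qg\|_m^2+\|\Pi g\|_m^2+\|\Pi y\|_m^2 . \tag{18}$$

In this proof only, $C'$ may depend on all parameters. Let $F=\ell(x,\cdot)$ and $s=(\|F\|\,\|x\|)^{1/2}$. By (18), the norms of $Qg$, $\Pi g$ and $\Pi y$ are at most $s$. Hence $r=g-y=\Pi g-\Pi y$ has norm at most $2s$.

The field $w=u-E\mathcal Hr$ has trace $Ey$, so $w\in V$ by (11). For $v\in V$, testing with $(v,JTv,JTv)$ gives
$$|a(w,v)|\le C'(\|F\|+s)\|v\|.$$
Well-posedness of (1) now bounds $w$. This in turn bounds $u$, then $g=JTu+Qg$, then $y=g-r$. Thus $\|x\|\le C'(\|F\|+s)$, and so $\|x\|\le C'\|F\|$.

The same argument applies to $\ell^*$, because the adjoint of (1) is well posed. The operator of $\ell$ and its adjoint are both bounded below, so the operator is invertible.

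For $f=0$, equation (12) gives $\operatorname{Im}\ell(x,x)=\operatorname{Re}\big(m(\xi_1,g)+m(\xi_2,y)\big)$. Expanding the squares in (13) and using (18) gives (17). ∎

## 5. Proof of Theorem 1

Let $(u,g,y)$ solve (12), and put
$$q=Qg,\qquad R=\|\xi-\Phi(\xi)\|_m.$$
We show that the residual $R$ controls $u$ and $q$, and that these control $\xi$.

**Lemma 7.** *There is $r\in\Lambda$ with $\|r\|_m\le2R$ and $g-r\in\mathbb X$ such that*
$$a(u,v)+z(q,Q\varphi)=f(v)+z(r,\varphi)\qquad\text{whenever }\varphi\in\mathbb X,\ Tv=E\varphi. \tag{19}$$

*Proof.* The components of $\xi-\Phi(\xi)$ are
$$\rho_1=\xi_1+\xi_2-2\Pi y,\qquad\rho_2=\xi_1+\xi_2-2\Pi g. \tag{20}$$
Hence $g-y=(\rho_1-\rho_2)/2$. Test (12) with $(v,\varphi,\varphi)$ and use $z^*=z-2\mathrm im$. This gives
$$a(u,v)+z(q,Q\varphi)=f(v)+z(g-y,\varphi)+\mathrm i\,m(\rho_2,\varphi).$$
Since the imaginary part of $z$ is $m$, Lax–Milgram provides $s\in\mathbb X$ with
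$$z(s,\varphi)=\mathrm i\,m(\rho_2,\varphi)\quad\text{for all }\varphi\in\mathbb X,\qquad\|s\|_m\le\|\rho_2\|_m.$$
Take $r=g-y+s$. ∎

**Lemma 8.** *If $f=0$, then*
$$\|u\|_e\le C(1+\varepsilon K_\omega)R,\qquad\|u\|\le C\varepsilon^{-1/2}(1+\varepsilon K)R,\qquad\|q\|_m\le CR .$$

*Proof.* **The field.** Let $w=u-E\mathcal Hr$. Its trace is $E(g-r)$, so $w\in V$ by (11).

For $v\in V$, take $\varphi=JTv$ in (19). Since $QJ=0$, we obtain $a(u,v)=z(r,JTv)$. By (14),
$$|a(w,v)|\le C\varepsilon^{1/2}R\,\|v\|_\omega\qquad\text{for all }v\in V.$$
Hence $\|w\|_\omega\le C\varepsilon^{1/2}K_\omega R$ and $\|w\|\le C\varepsilon^{1/2}KR$. Taking $v=w$ gives
$$\|w\|_e^2\le\varepsilon\|w\|_\omega^2+\operatorname{Im}a(w,w)\le C(\varepsilon^2K_\omega^2+\varepsilon K_\omega)R^2 .$$
By (6) and (9), $\|E\mathcal Hr\|_e\le CR$ and $\|E\mathcal Hr\|\le C\varepsilon^{-1/2}R$. The two bounds on $u$ follow.

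**The redundant part.** Let $\varphi=Q(g-r)=q-Qr$. By (10), $\varphi\in\mathbb X$, $E\varphi=0$ and $Q\varphi=\varphi$. So (19) applies with $v=0$ and gives
$$z(q,q)=z(q,Qr)+z(r,q)-z(r,Qr).$$
Since $Qq=q$, we have
$$\operatorname{Im}B(q,r)=\operatorname{Im}\big(z(q,Qr)+z(r,q)\big),\qquad \operatorname{Im}B(r,r)=2\operatorname{Im}z(r,Qr).$$
Taking imaginary parts and using (16), we get
$$\|q\|_m^2=\operatorname{Im}B(q,r)-\tfrac12\operatorname{Im}B(r,r)\le C\|q\|_mR+CR^2 .$$
Thus $\|q\|_m\le CR$. ∎

**Lemma 9.** *If $f=0$ or $u=u^*$, then*
$$\|\xi\|_m\le C\big(\|u\|_e+\|q\|_m+R+\varepsilon^{-1/2}\|f\|\big).$$

*Proof.* For $\varphi\in\Lambda$, put
$$\sigma(\varphi)=a(u,E\mathcal H\varphi)-f(E\mathcal H\varphi)+z(q,Q\varphi)-z^*(g,\varphi).$$
Since $g=JTu+q$,
$$\sigma(\varphi)=\big[a(u,E\mathcal H\varphi)-z^*(JTu,\varphi)\big]+B(q,\varphi)-f(E\mathcal H\varphi).$$
By (15), (16), (6) and (9), the dual norm of $\sigma$ satisfies
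$$\|\sigma\|\le C\big(\|u\|_e+\|q\|_m+\varepsilon^{-1/2}\|f\|\big).$$

For $\varphi\in\Pi\Lambda$, test (12) with $(E\mathcal H\varphi,\varphi,0)$. This gives $\sigma(\varphi)=\mathrm i\,m(\xi_1,\varphi)$, so $\|\xi_1\|_m\le\|\sigma\|$.

Next, $u-E\mathcal Hg\in U^0$. Testing (12) with $(u-E\mathcal Hg,0,0)$ shows that
$$\sigma(g)=a(u,u)-f(u)+z(q,q)-z^*(g,g).$$
Under either hypothesis, $\operatorname{Im}\big(a(u,u)-f(u)\big)\ge0$. Hence $\|g\|_m^2\le\operatorname{Im}\sigma(g)$, and so $\|g\|_m\le\|\sigma\|$.

Finally, $\xi_2=\rho_2+2\Pi g-\xi_1$ by (20). ∎

**Conclusion of the proof.** Part (a) was proved in Section 3.2 and Lemma 6. Part (b) follows from (17) and from Lemmas 8 and 9 with $f=0$.

For part (c), the parallelogram law gives
$$\big\|\tfrac12(I+\mathcal T)\xi\big\|_m^2=\tfrac12\|\xi\|_m^2+\tfrac12\|\mathcal T\xi\|_m^2-\tfrac14\|(I-\mathcal T)\xi\|_m^2\le\Big(1-\frac{\gamma^2}4\Big)\|\xi\|_m^2. \tag{21}$$
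So (13) has a unique fixed point $\xi^*$. Starting from zero,
$$\|\xi^n-\xi^*\|_m\le\mu^n\|\xi^*\|_m.$$

At the fixed point, $R=0$ and so $r=0$. Then $g\in\mathbb X$ and $u\in V$. Equation (19) with $v\in V$ and $\varphi=JTv$ gives $u=u^*$. With $v=0$ and $\varphi=q$, it gives $q=0$. Moreover,
$$\|u^*\|_e^2\le\varepsilon\|u^*\|^2+\operatorname{Im}f(u^*)\le(\varepsilon K^2+K)\|f\|^2 .$$
Lemma 9 therefore yields
$$\|\xi^*\|_m\le C\varepsilon^{-1/2}(1+\varepsilon K)\|f\|.$$

The error $u^n-u^*$ is the field belonging to the data $\xi^n-\xi^*$ with zero source. Its residual is at most $2\|\xi^n-\xi^*\|_m$. The second bound of Lemma 8 now proves (c) for the relaxed iteration.

For the acceleration, put $G=I-\mathcal T$. The spectrum of $G^*G$ lies in $[\gamma^2,4]$. The Chebyshev iteration for $G^*G\xi=G^*\Phi(0)$ therefore multiplies the error by at most
$$2\Big(\frac{2-\gamma}{2+\gamma}\Big)^n\le2e^{-\gamma n}.$$
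The field estimate follows as before. Applying $\mathcal T^*$ amounts to one swap and one adjoint solve per subdomain, so this iteration is local too. ∎

*Remark.* A coercive problem satisfies our sign conditions after multiplication by $\mathrm i$. The number $k$ is then just a scaling parameter, for example $1/\delta$. So Theorem 1 also gives geometric convergence with cross points and pairwise exchange in Lions' setting.

## 6. A variant with real impedances

If uniformity in $k$ is not required, the auxiliary unknowns and the complex impedances can be dropped.

Let $\mathcal H_0g\in\mathbf U$ be the extension of minimal norm. Put
$$m_0(g,\varphi)=(\mathcal H_0g,\mathcal H_0\varphi),$$
with norm $\|\cdot\|_0$. This impedance is real, positive definite and block diagonal in $(j,p)$.

Let $P$ be the $m_0$-orthogonal projection onto $\mathbb X$. It acts separately on each patch, and the patches may be as small as $\delta=\max(h,1/k)$. For $\xi\in\Lambda$, solve
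$$a(u,v)+\mathrm i\,m_0(JTu,JTv)=f(v)+\mathrm i\,m_0(\xi,JTv)\qquad\text{for all }v\in U,$$
and set
$$\Phi_0(\xi)=(2P-I)(2JTu-\xi).$$
This is exactly the scheme of [22, §5], with trace operator $JT$ and local exchange operator $2P-I$. The trace operator is not surjective, so the rate theorem of [22] does not apply.

**Theorem 10.** *These local problems are uniquely solvable. The iteration $\xi^{n+1}=\frac12(\xi^n+\Phi_0(\xi^n))$ with $\xi^0=0$ satisfies*
$$\|u^n-u^*\|\le C(1+K)^2\,(1-\gamma_0^2/4)^{n/2}\,\|f\|,\qquad\gamma_0=\frac c{1+K}.$$

So the bound previously known for global exchange also holds with local exchange.

*Proof.* Write $g=JTu$. Solvability follows as in Lemma 6: the imaginary part of the form controls $g$, and (1) then controls $u-E\mathcal H_0g\in U^0\subset V$.

**A fixed point exists.** Define $t^*\in\Lambda$ by
$$\mathrm i\,m_0(t^*,\varphi)=a(u^*,E\mathcal H_0\varphi)-f(E\mathcal H_0\varphi).$$
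By (1), $Pt^*=0$ and $\mathrm i\,m_0(t^*,JTv)=a(u^*,v)-f(v)$ for all $v\in U$. Hence $\xi^*=JTu^*+t^*$ is a fixed point with field $u^*$. By (6), $\|\xi^*\|_0\le C(1+K)\|f\|$.

**The residual controls the field.** Now let $f=0$, and write $\mathcal T_0$ for the linear part of $\Phi_0$. Testing with $u$ gives
$$\|\mathcal T_0\xi\|_0^2=\|\xi\|_0^2-4\operatorname{Im}a(u,u).$$
With $t=\xi-g$ we have
$$a(u,v)=\mathrm i\,m_0(t,JTv),\qquad\xi-\mathcal T_0\xi=2Pt+2(I-P)g. \tag{22}$$
Let $R=\|\xi-\mathcal T_0\xi\|_0$. Then $Pt$ and $(I-P)g$ have norm at most $R/2$.

By (11), $w=u-E\mathcal H_0(I-P)g$ lies in $V$. For $v\in V$ we have $a(u,v)=\mathrm i\,m_0(Pt,JTv)$. So $|a(w,v)|\le CR\|v\|$ by (6), and
$$\|u\|\le C(1+K)R. \tag{23}$$

**The residual controls $\xi$ modulo fixed vectors.** Let $\zeta=Q^*(I-P)t$, with the adjoint taken in $m_0$. By (10), $\zeta$ is orthogonal to the range of $J$ and to $\mathbb X$. Its field is therefore zero, and $\mathcal T_0\zeta=\zeta$. For any $\varphi\in\Lambda$,
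$$m_0(t-\zeta,\varphi)=m_0(t,JE\varphi)+m_0(Pt,Q\varphi)=-\mathrm i\,a(u,E\mathcal H_0\varphi)+m_0(Pt,Q\varphi).$$
By (6), $\|Q\varphi\|_0\le C\|\varphi\|_0$ and $\|g\|_0\le C\|u\|$. Together with (23), this gives
$$\|\xi-\zeta\|_0\le C(1+K)R.$$

A contraction on a Hilbert space has the same fixed vectors as its adjoint. The orthogonal complement of these vectors is therefore invariant under $\mathcal T_0$, and (21) holds there with $\gamma_0$. Fixed vectors do not contribute to the residual. Applying (23) to $\xi^n-\xi^*$ finishes the proof. ∎

## 7. Lower bounds

Consider $-\Delta u-\kappa^2u=f$ on $\Omega=(0,1)\times(-1,1)$ with Neumann conditions, where $\kappa=k-\mathrm i$ and $k\in\{\pi,2\pi,\dots\}$. Here
$$\|u\|^2\le\operatorname{Re}a(u,u)+k\operatorname{Im}a(u,u).$$
So $K\le1+k$, and Corollary 2 applies.

**Proposition 11.**

*(a) Partition $\Omega$ into squares of side $H$. Consider any method in which a subdomain's field and messages stay zero until it has a nonzero source or receives a nonzero message from a touching subdomain. For every $k$ there is a source such that, after $n$ rounds of communication,*
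$$\|u^n-u^*\|\ge c\|f\|_{L^2}\qquad\text{whenever }n+1\le\frac1{4H}.$$

*(b) Split $\Omega$ along $x_2=0$. Consider the standard Robin–Schwarz method with a real impedance satisfying $m_0(g,g)\ge c_0k\|g\|_{L^2}^2$. Let the exchange be the $m_0$-orthogonal reflection about the single-valued traces. Then $\gamma\le Ck^{-1/2}$, where $C$ depends on $c_0$.*

Part (a) shows that (2) is optimal up to the logarithm. Part (b) covers Després' impedance $k$ and the Dirichlet-to-Neumann map of $-\Delta+k^2$ used with global exchange. So their deterioration with $k$ cannot be removed by a better analysis.

*Proof.* (a) Fix a smooth $\psi$ that vanishes near $0$ and equals $1$ on $[\frac14,1]$. Let
$$u^*=\psi(x_1)\cos(\kappa(1-x_1)).$$
The corresponding source is supported in $\{x_1\le\frac14\}$ and satisfies $\|f\|_{L^2}\le Ck$. Since $|\cos\kappa s|^2=\cos^2ks+\sinh^2s$, we have
$$k\|u^*\|_{L^2(x_1>1/2)}\ge ck.$$
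After $n$ rounds, the computed field vanishes for $x_1>\frac14+(n+1)H$. This proves (a).

(b) Let $\nu^2=k^2-\kappa^2=1+2\mathrm ik$ with $\operatorname{Re}\nu>0$, and let
$$u=\cos(kx_1)\cosh\big(\nu(1-|x_2|)\big).$$
This solves the homogeneous problem in both subdomains. Its trace $g$ is single-valued, and its outward normal derivative on either side is $(\nu\tanh\nu)\,g$.

Hence $u$ is the field for the data $\xi=g+t$, where
$$\mathrm i\,m_0(t,\varphi)=\nu\tanh\nu\,(g,\varphi)_{L^2}.$$
It follows that
$$\|t\|_0\le\frac{|\nu\tanh\nu|}{c_0k}\|g\|_0\le Ck^{-1/2}\|g\|_0.$$
As in (22), the residual is $2Pt$. Therefore $\gamma\le2\|t\|_0/\|g+t\|_0\le Ck^{-1/2}$ for large $k$. For bounded $k$, use $\gamma\le2$. ∎
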